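\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathscr S_d(\theta,\gamma)}
\newcommand{\oS}{\mathsf S}
\newcommand{\oB}{\mathsf B}
\newcommand{\oL}{\mathsf L}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{On multivariate densities with a convergent convolution ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta and Ponikowski proved that a directionally convolution equivalent density with a decreasing radial profile obeys a uniform single big jump principle. We obtain this principle for any density $f$ on $\R^d$, positive and bounded near infinity, such that $f^{n\star}/f$ has a finite limit at infinity for some $n\ge2$. No profile, monotonicity, shift condition or value of the limit is assumed. If $f$ has a decreasing profile, a limit in one direction, taken in the conical sense, suffices and implies convolution equivalence. The results extend to compound Poisson and infinitely divisible densities. Two planar examples show that, without a profile, the limit cannot be allowed to depend on the direction, and the shift condition need not follow.
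\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection*{Background, definitions and earlier work}
A \emph{density} is a Borel function $f:\R^d\to[0,\infty)$ with $0<\|f\|_1<\infty$. We write
\[
f_r=f\I_{\{|x|>r\}},\qquad \widehat f(\xi)=\int e^{\xi\cdot y}f(y)\,dy,\qquad D=\{\xi\in\R^d:\widehat f(\xi)<\infty\}.
\]
A positive function $g$ is a \emph{profile} of $f$ if $f(x)\asymp g(|x|)$ outside some ball. Following Kaleta and Ponikowski \cite{KP}, for a unit vector $\theta$ and $\gamma\ge0$ we write $f\in\Sd$ if, as $t\to\infty$,
\begin{align}
f(t\theta-y)/f(t\theta)&\to e^{\gamma\theta\cdot y},\qquad y\in\R^d,\label{c1}\\
f^{2\star}(t\theta)/f(t\theta)&\to2\widehat f(\gamma\theta)<\infty.\label{c2}
\end{align}
We call \eqref{c1} the \emph{shift condition}. The uniform single big jump principle says that, for some $A$,
\begin{equation}\label{K}
K_f^A(r):=\sup_{|x|\ge A}\frac{f_r^{2\star}(x)}{f(x)}\longrightarrow0,\qquad r\to\infty.\tag{K}
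\end{equation}
If $f$ has a decreasing profile on $[A,\infty)$, this value of $A$ can be used in \eqref{K}, because $f_r^{2\star}\le\|f_r\|_\infty\|f_r\|_1$.

For densities with a decreasing profile, Kaleta and Sztonyk \cite{KS} showed that \eqref{c1} and \eqref{K} imply \eqref{c2}. The main theorem of \cite{KP} (Theorem 1.3 there) is the converse: a decreasing profile, \eqref{c1} and \eqref{c2} together imply \eqref{K}. We ask which of these assumptions are needed.

On the half-line, the value of the limit of a convolution ratio was studied by Chover, Ney and Wainger \cite{CNW} and by Rudin \cite{R}. Foss and Korshunov \cite{FK} identified it for arbitrary distribution tails. They deduced convolution equivalence under a one-sided shift condition, and conjectured that for tails this condition is superfluous. Subexponential infinitely divisible densities in dimension one are treated in \cite{W,M}. In higher dimensions, Finkelshtein and Tkachov \cite{FT} proved Kesten-type bounds for radial densities, and Baraniewicz and Kaleta \cite{BK} studied radial decreasing densities with an unbounded convolution ratio. We know of no earlier multivariate result that derives \eqref{K} or \eqref{c1} from the existence of a limit.

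\subsection*{Results and discussion}
Our main theorem makes no assumption on the shape of $f$.

\begin{theorem}\label{T1}
Let $f$ be a density which is positive and bounded outside a ball. Suppose that, for some $n\ge2$, the ratio $f^{n\star}(x)/f(x)$ has a finite limit as $|x|\to\infty$. Then \eqref{K} holds. Moreover:
\begin{itemize}
\item[(a)] $D$ is $\{0\}$ or a compact strictly convex body, $\widehat f$ equals a constant $h$ on $\partial D$, and $f^{k\star}(x)/f(x)\to kh^{k-1}$ for every $k$.
\item[(b)] Every sequence with $|x_j|\to\infty$ has a subsequence along which, for some probability measure $\pi$ on $\partial D$,
\begin{equation}\label{mix}
\frac{f(x_j-y)}{f(x_j)}\to\int e^{\xi\cdot y}\pi(d\xi)\qquad\text{locally uniformly in }y.
\end{equation}
\item[(c)] If $D=\{0\}$, or if $f$ has a profile (monotone or not), then $D=\{|\xi|\le\gamma\}$ for some $\gamma\ge0$, and $f\in\Sd$ for every $\theta$.
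\end{itemize}
\end{theorem}

For radial $f$ the hypothesis concerns a single ray. In that case the whole definition of $\Sd$ reduces to the existence of a finite limit.

Two natural strengthenings of Theorem \ref{T1} are false already for $d=2$. In Example \ref{E1} the ratio converges uniformly to a continuous function of the direction and \eqref{c1} holds in all directions, but \eqref{K} fails. In Example \ref{E2} the hypothesis of Theorem \ref{T1} holds, but \eqref{c1} fails. So in higher dimensions Theorem \ref{T1} cannot be proved by first recovering the shift condition.

For the class considered in \cite{KP}, one direction is enough. We write $x\to\infty\theta$ if $|x|\to\infty$ and $x/|x|\to\theta$.

\begin{theorem}\label{T2}
Let $f$ be a density with a decreasing profile and let $|\theta|=1$. The following are equivalent.
\begin{itemize}
\item[(a)] For some (every) $n\ge2$, the ratio $f^{n\star}(x)/f(x)$ has a finite limit as $x\to\infty\theta$.
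\item[(b)] Condition \eqref{K} holds, and there is $\gamma\ge0$ such that $f(x-y)/f(x)\to e^{\gamma\theta\cdot y}$ as $x\to\infty\theta$, locally uniformly in $y$.
\end{itemize}
In this case $f\in\Sd$, and the limit in \textup{(a)} is $n\widehat f(\gamma\theta)^{n-1}$.
\end{theorem}

For $d\ge2$, convergence on the ray alone cannot imply \eqref{c1}: take a radial decreasing member of $\Sd$ and double it on the ray. If \eqref{c1} is assumed, the ray does suffice. The next statement contains \cite[Theorem 1.3]{KP}, and needs neither monotonicity nor the value of the limit.

\begin{theorem}\label{T3}
Let a density $f$ have a profile and satisfy \eqref{c1}. Then
\[
\liminf_{t\to\infty}f^{2\star}(t\theta)/f(t\theta)=2\widehat f(\gamma\theta)\in(0,\infty].
\]
This ratio has a finite limit if and only if $f\in\Sd$, and if and only if \eqref{K} holds.
\end{theorem}

Finally, let $P_\lambda$, $\lambda>0$, be an infinitely divisible law with L\'evy measure $\lambda f(x)dx$. We allow two cases.
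\begin{itemize}
\item[(I)] $P_\lambda$ is compound Poisson, $f(x)\le C(1+|x|^{-d})$, and $p_\lambda=e^{-\lambda\|f\|_1}\sum_{k\ge1}\lambda^kf^{k\star}/k!$.
\item[(II)] The Fourier transform satisfies $\int|\zeta|\,|\mathcal FP_\lambda(\zeta)|\,d\zeta<\infty$, and $p_\lambda$ is the continuous density of $P_\lambda$.
\end{itemize}
These include all the laws in \cite[Theorems 1.6 and 1.7]{KP}, where \eqref{c1} is a standing assumption.

\begin{theorem}\label{T4}
Assume \textup{(I)} or \textup{(II)}, with $f$ positive and bounded outside a ball.
\begin{itemize}
\item[(a)] If $p_\lambda(x)/f(x)$ has a finite limit as $|x|\to\infty$, then \eqref{K} and parts \textup{(b)}, \textup{(c)} of Theorem \ref{T1} hold for the density $f_1=f\I_{\{|x|>1\}}$.
\item[(b)] Let $f$ have a decreasing profile. Then $p_\lambda(x)/f(x)$ has a finite limit as $x\to\infty\theta$ if and only if $f_1$ satisfies the conditions of Theorem \ref{T2}. The limit is then $\lambda\int e^{\gamma\theta\cdot y}P_\lambda(dy)$.
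\end{itemize}
\end{theorem}

The idea behind Theorem \ref{T1} is as follows. A convergent ratio lets us replace a big jump by a sum of several jumps. If two big jumps were not negligible, repeated replacement would split one big jump into arbitrarily many exchangeable big jumps. Their sum is much more spread out than a single big jump, which is a contradiction.

For this last step we use Erd\H os's antichain argument for the Littlewood--Offord problem \cite{E}. Weighted convolution algebras in this subject go back to \cite{CNW}, and our truncated exponential weights adapt an idea of \cite{R,FK}.

\section{Proofs of the main results}

Until the end of the proof of Proposition \ref{P2}, $f$ is a \emph{bounded} density, positive outside a ball. Constants $C$ may change from line to line.

Call a sequence $(\rho_k)_{k\ge1}$ of positive measures \emph{light} if $\sum_kb^k\int e^{b|y|}\rho_k(dy)<\infty$ for every $b>0$. Put $\Psi(\mu)=\sum_k\rho_k*\mu^{k\star}$, let $\Psi',\Psi''$ be its formal derivatives, and set
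\[
s_r=f-f_r,\qquad F=\Psi(f),\qquad q=\Psi'(f),\qquad q^r=\Psi'(s_r).
\]
The measures $q^r$ have all exponential moments and increase to $q$. The binomial formula gives
\begin{equation}\label{taylor}
F=\Psi(s_r)+q^r*f_r+f_r^{2\star}*H_r,\qquad \tfrac12\Psi''(s_r)\le H_r\le\Psi''(f).
\end{equation}

Fix a light sequence such that $\rho_1$ is absolutely continuous and $\rho_{k_0}\ne0$ for some $k_0\ge2$. Then $q$ and $q^r$ are absolutely continuous. Fix also a non-zero, compactly supported, positive measure $\mu_0\le\rho_{k_0}*f^{(k_0-2)\star}$, so that $F\ge\mu_0*f^{2\star}$. We treat two hypotheses together.
\begin{itemize}
\item[(H1)] $F(x)/f(x)\to c<\infty$ as $|x|\to\infty$.
\item[(H2)] $f$ has a decreasing profile $g$, and $F(x)/f(x)\to c<\infty$ as $x\to\infty\theta$.
\end{itemize}
We take decreasing profiles to be defined on $[0,\infty)$ and constant near $0$, and put $\bar f(x)=g(|x|)$.

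\begin{lemma}\label{L1}
Suppose $f>0$ and $F\le Cf$ on $\{|x|\ge A\}$. Let $\phi=\I_{B(0,2A)}$ and $m=f*\phi$. Then, for some $b>0$,
\begin{equation}\label{harnack}
m(x+y)\le Ce^{b|y|}m(x),\qquad f*m\le Cm,\qquad m\le CF.
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is continuous and strictly positive, so $F*\phi\le Cm$ everywhere. For $G=\mu_0*f$ we get $G*m\le Cm$, and hence $G^{2\star}*m\le Cm$. As $G^{2\star}$ is continuous and strictly positive, for $|y|\le1$ we have
\[
|B(0,2A)|\,m(x+y)\le\int_{B(x,4A+1)}m\le Cm(x).
\]
Iteration proves the first inequality. It implies that
\begin{equation}\label{low}
\mu*m\ge c_\mu m\quad\text{with }c_\mu>0,\quad\text{for every positive measure }\mu\ne0.
\end{equation}
Thus $f*m\le CG*m\le Cm$. Finally, on $\{|x|\ge A\}$ the function $f$ dominates a positive multiple of the continuous positive function $\mu_0*f^{2\star}$. So $\phi(\cdot-z)\le Cf$ for some $z$, and \eqref{low} gives $m\le C\mu_0*f^{2\star}\le CF$.
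\end{proof}

\begin{lemma}\label{L2}
Let $f$ have a decreasing profile and let $\limsup_{t\to\infty}F(t\theta)/f(t\theta)<\infty$. Then $\bar f^{2\star}\le C\bar f$ and $F\le C\bar f$. In particular Lemma \ref{L1} applies, and $m\asymp\bar f$.
\end{lemma}

\begin{proof}
The function $\mu_0*f$ is positive on $B(R\theta,1)$ for some $R\ge2$. Hence $g(t-1)\le CF(t\theta)\le Cg(t)$ for large $t$. So $\bar f$ and $\bar f^{2\star}$ satisfy the first inequality in \eqref{harnack}. Since $f\asymp\bar f$ outside a ball, we obtain $\bar f^{2\star}\le C(f^{2\star}+\bar f)$, and
\[
\bar f^{2\star}\le C\mu_0*\bar f^{2\star}\le C(F+\bar f).
\]
Thus $\bar f^{2\star}\le C\bar f$ on the ray, and by radial symmetry everywhere. Then $f^{k\star}\le C^k\bar f$, and lightness gives $F\le C\bar f$. The relation $m\asymp\bar f$ follows from $g(t-1)\le Cg(t)$.
\end{proof}

Assume from now on (H1) or (H2). Then $c>0$. Under (H1) this follows from $F*\phi/m\to c$, \eqref{harnack} and \eqref{low}; under (H2), from $\bar f\asymp m\le CF$. Dividing all $\rho_k$ by $c$, we may assume that $c=1$.

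Let $\mathcal M$ be the normed convolution algebra of finite signed measures with
\[
\|\mu\|:=\sup_x\frac{|\mu|*m(x)}{m(x)}<\infty.
\]
By \eqref{harnack}, $\|f\|<\infty$ and $\|\mu\|\le C\int e^{b|y|}|\mu|(dy)$. So the series for $F$, $q$ and $\Psi''(f)$ converge in $\mathcal M$. Integrating $\mu*m\le\|\mu\|m$ against $e^{\xi\cdot x}$ gives
\begin{equation}\label{char}
\widehat\mu(\xi)\le\|\mu\|,\qquad \mu\ge0,\ \xi\in D.
\end{equation}
A \emph{limit functional along} $(x_j)$ is a weak$^*$ cluster point of the functionals $\mu\mapsto\mu*m(x_j)/m(x_j)$. One exists by the Banach--Alaoglu theorem. The next lemma is the central step.

\begin{lemma}\label{key}
Let $\Lambda$ be a limit functional such that $\Lambda(|F-f|\I_{\{|x|>r\}})\to0$ as $r\to\infty$. Then $\Lambda(f_r^{2\star})\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: operators of small and big jumps.} Order linear functionals on $\mathcal M$ by their values on positive measures. Let $X$ be the Banach space of functionals $\Gamma$ with $-C\Lambda\le\Gamma\le C\Lambda$, normed by the least such $C$. For positive $\mu\ne0$ in $\mathcal M$, \eqref{low} gives
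\[
c_\mu\Lambda\le\Lambda(\mu*\cdot)\le\|\mu\|\Lambda.
\]
So each $\mu\in\mathcal M$ acts on $X$ by $(\mu\Gamma)(\nu)=\Gamma(\mu*\nu)$, with norm at most $\|\mu\|$. Define
\[
(\oS\Gamma)(\nu)=\lim_{r\to\infty}\Gamma(s_r*\nu),\qquad
(\oB\Gamma)(\nu)=\lim_{r\to\infty}\Gamma(f_r*\nu).
\]
These limits are monotone for positive $\Gamma,\nu$, and exist in general by linearity. The operators $\oS,\oB$ are bounded and positive, and commute with every $\mu\in\mathcal M$. Their sum is the action of $f$, so they commute with each other. By monotonicity,
\[
(\oS^k\Gamma)(\nu)=\lim_r\Gamma(s_r^{k\star}*\nu),\qquad
(\oB^k\Gamma)(\nu)=\lim_r\Gamma(f_r^{k\star}*\nu).
\]
For an operator $\mathsf T$ write $[\mathsf T]=(\mathsf T\Lambda)(\delta_0)$. We have to show that $[\oB^2]=0$.

\emph{Step 2: the splitting identity.} In $\mathcal M$, the function $\Psi(s_r)\I_{\{|x|\le R\}}$ tends to $\Psi(s_r)$ as $R\to\infty$, and to $F\I_{\{|x|\le R\}}$ as $r\to\infty$. Interchanging two suprema, we get for positive $\Gamma,\nu$
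\[
(\Psi(\oS)\Gamma)(\nu)=\sup_r\Gamma(\Psi(s_r)*\nu)=\sup_R\Gamma\big((F\I_{\{|x|\le R\}})*\nu\big).
\]
Subtract this from $(\Psi(\oS+\oB)\Gamma)(\nu)=\Gamma(F*\nu)$. The assumption on $\Lambda$ then gives $\Psi(\oS+\oB)-\Psi(\oS)=\oB$. In other words,
\[
\oB=\oL\oB+\oQ\oB^2,\qquad \oL=\Psi'(\oS),\qquad
\oQ=\sum_{k\ge2}\sum_{i=2}^k\binom ki\rho_k\oS^{k-i}\oB^{i-2}.
\]
Iteration gives $\oB=\oL^N\oB+\oQ_N\oB^2$, where $\oQ_N=\oQ\sum_{a=0}^{N-1}\oL^a$. Multiply this identity by $(\oQ_N\oB)^i$, $0\le i<n$. By positivity and induction,
\begin{equation}\label{split}
\oQ_N^n\oB^{n+1}\le\oB\le\oQ_N^n\oB^{n+1}+n\oL^N\oB,\qquad n,N\ge1.
\end{equation}

Since $\oS$ dominates the action of every $s_r$, we have $\oQ\Lambda\ge c_0\Lambda$ with $c_0>0$. Hence $c_0\sum_{a<N}[\oL^a\oB^2]\le[\oQ_N\oB^2]\le[\oB]$ for all $N$. As $\oB\Lambda\le\|f\|\Lambda$, it follows that
\begin{equation}\label{lazy}
\lim_{N\to\infty}[\oL^N\oB^k]=0,\qquad k\ge2.
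\end{equation}

\emph{Step 3: anti-concentration.} Let $\ell$ be the first coordinate on $\R^d$, and let
\[
E=\{(y_1,\dots,y_4):|\ell(y_4-y_3)|<|\ell(y_1-y_2)|\}.
\]
Let $J_r(\mu)$ be the image of the measure $\I_Ef_r(y_1)f_r(y_2)f_r(y_3)\,dy_1dy_2dy_3\,\mu(dy_4)$ under the map $y_1+\dots+y_4$. For $\mu\ge0$ it decreases in $r$ and is at most $f_r^{3\star}*\mu$. Exchanging $(y_1,y_2)$ with $(y_3,y_4)$ shows that
\begin{equation}\label{half}
J_r(f_r)=\tfrac12f_r^{4\star}.
\end{equation}
We claim that, for $\mu\ge0$,
\begin{equation}\label{LO}
J_r(\mu*f_r^{n\star})*f_r^{n\star}\le\eta_n\,\mu*f_r^{(2n+3)\star},\qquad
\eta_n=\frac2{n+1}\sum_{j=0}^n2^{-j}\binom j{\lfloor j/2\rfloor}.
\end{equation}

The left-hand side is the image, under the sum of all variables, of the measure
\[
\mu(dz)\,f_r(y)\,dy\prod_{i=0}^nf_r(u_i)f_r(v_i)\,du_i\,dv_i
\]
restricted to $E'=\{|\ell(z-y+u_1+\dots+u_n)|<d_0\}$, where $d_i=|\ell(u_i-v_i)|$. The unrestricted measure and the total sum are invariant under permutations of the $n+1$ pairs $(u_i,v_i)$ and under swaps within pairs. We may therefore replace $\I_{E'}$ by its average over this finite group.

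Almost everywhere the $d_i$ are positive and distinct. After a uniform permutation, the number $j$ of indices with $d_i>d_0$ is uniform on $\{0,\dots,n\}$. Fix the permutation and the orientations of all pairs other than these $j$. As the remaining orientations vary, $\ell(z-y+u_1+\dots+u_n)$ equals a constant plus $\sum_{i\in I}d_i$, where $I$ runs through the subsets of a $j$-element set. The sets $I$ giving a value in $(-d_0,0)$ form an antichain, and so do those giving a value in $[0,d_0)$. By Sperner's theorem, each antichain has at most $\binom j{\lfloor j/2\rfloor}$ members. This proves \eqref{LO}.

\emph{Step 4: conclusion.} Since $\eta_n\to0$, we can fix $n$ with $\eta_n<\frac12$. Define
\[
\Gamma(\mu)=\lim_{r\to\infty}\Lambda\big(J_r(\mu)*f_r^{n\star}\big).
\]
Then $0\le\Gamma\le\oB^{n+3}\Lambda$, so $\Gamma\in X$. The limits defining $\oB^k\Gamma$ on positive measures are decreasing, so they can be taken with a common $r$. Thus \eqref{half} and \eqref{LO} give
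\[
(\oB\Gamma)(\delta_0)=\tfrac12[\oB^{n+4}],\qquad \oB^n\Gamma\le\eta_n\oB^{2n+3}\Lambda.
\]
Using both inequalities in \eqref{split}, we obtain
\[
\oB\Gamma\le\eta_n\oQ_N^n\oB^{n+1}\oB^{n+3}\Lambda+n\oL^N\oB^{n+4}\Lambda
\le\eta_n\oB^{n+4}\Lambda+n\oL^N\oB^{n+4}\Lambda.
\]
Evaluate at $\delta_0$ and let $N\to\infty$. By \eqref{lazy}, $\frac12[\oB^{n+4}]\le\eta_n[\oB^{n+4}]$, so $[\oB^{n+4}]=0$. As $\oQ_N^{n+2}\Lambda\le C_N\Lambda$, also $[\oQ_N^{n+2}\oB^{n+4}]=0$. Now \eqref{split}, with $n+2$ in place of $n$ and multiplied by $\oB$, gives $[\oB^2]\le(n+2)[\oL^N\oB^2]\to0$.
\end{proof}

Under (H2) the ratio $F/f$ is controlled only near the direction $\theta$. We next show that big jumps in other directions are negligible.

\begin{lemma}\label{cone}
Assume \textup{(H2)} and let $0<a<1$. Then $\lim_{r\to\infty}\limsup_{t\to\infty}I(t,r)=0$, where
\[
I(t,r)=\frac1{g(t)}\int_{|y|>r,\ \theta\cdot y\le a|y|}\bar f(y)\bar f(t\theta-y)\,dy.
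\]
\end{lemma}

\begin{proof}
Lemma \ref{L2} and \eqref{harnack} give $g(s)g(t)\le Cg(s+t)$. By subadditivity, the limit $\gamma=-\lim_{t\to\infty}t^{-1}\log g(t)\in[0,\infty)$ exists. On the domain of integration,
\[
\bar f(t\theta-y)\le g\big((t-a|y|)_+\big)\le Cg(t)/g(a|y|).
\]
If $\gamma>0$, then $g(|y|)/g(a|y|)$ is integrable and we are done. So let $\gamma=0$.

We first show that $\|q\|_1\ge1$. Fix $\beta\in(0,1)$. Choose a continuous function $\chi$ of $x/|x|$, with $0\le\chi\le1$ and $\chi(\theta)=1$, such that $\chi F\ge\beta\chi f$ outside a ball. Fix $\delta\in(0,1)$ and $r$ with $\|f_r\|_1\le\delta$. As $\gamma=0$, for each $\eps\in(0,1)$ there is $N>1$ such that the submultiplicative weight $w=\min(e^{\eps|x|},N)$ satisfies $\int(w-1)f=\delta$.

As $\eps\to0$, the mass of $(w-1)f$ escapes to infinity. Since $w$ is radial, $V:=\int\chi(w-1)f\ge c_\chi\delta$ for small $\eps$, with $c_\chi>0$ independent of $\delta$ and $r$. We also have $w(x+y)\le e^{\eps|y|}w(x)$, and $\chi(x+y)-\chi(x)\to0$ as $|x|\to\infty$. Hence
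\[
\int\chi(w-1)(q^r*f)\le\|q\|_1V+o(1).
\]
Submultiplicativity and $\int wf_r\le2\delta$ give $\int w\,(f_r^{2\star}*H_r)\le C\delta^2$, with $C$ independent of $\eps,\delta,r$. Integrating \eqref{taylor} against $\chi(w-1)$, we get $\beta V\le\|q\|_1V+C\delta^2+o(1)$. Divide by $V$, and let $\eps\to0$, $\delta\to0$ and $\beta\to1$ in this order. This gives $\|q\|_1\ge1$.

Suppose now that $\inf_jI(t_j,j)>0$ for some $t_j\to\infty$. By monotonicity of $g$, the part $\theta\cdot y\le0$ contributes at most $\int_{|y|>j}\bar f\to0$. On the remaining part, the component $y'$ of $y$ orthogonal to $\theta$ satisfies $|y'|\ge\sqrt{1-a^2}\,|y|$. Fix $z$ and a large $r$, and put $Ty=y-y'/2-z$. For large $j$, on that part,
\[
r<|Ty|\le|y|,\qquad r<|t_j\theta-z-Ty|\le|t_j\theta-y|.
\]
The Jacobian of $T$ is $2^{1-d}$. Thus $\liminf_jf_r^{2\star}(t_j\theta-z)/g(t_j)\ge\delta'$, with $\delta'>0$ independent of $z$ and $r$.

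Let $u(z)=\liminf_jf(t_j\theta-z)/g(t_j)<\infty$. Apply (H2) and Fatou's lemma to \eqref{taylor}, and then let $r\to\infty$. We obtain
\[
u(z)\ge\int u(z+y)q(y)\,dy+\tfrac12\delta'\,\Psi''(f)(\R^d).
\]
Taking the infimum over $z$ contradicts $\|q\|_1\ge1$.
\end{proof}

\begin{proposition}\label{P1}
Under \textup{(H1)} or \textup{(H2)} we have $f\le Cm$ and $\sup_xf_r^{2\star}(x)/m(x)\to0$. In particular, $f\asymp m$ outside a ball and \eqref{K} holds.
\end{proposition}

\begin{proof}
We first show that $\|f_r^{2\star}\|\to0$. Otherwise there are $\delta>0$ and $x_j$ with $f_j^{2\star}*m(x_j)\ge\delta m(x_j)$. Here $|x_j|\to\infty$, because $\|f_j\|_1\to0$. Under (H2), comparison with radial functions allows us to take $x_j=t_j\theta$, after decreasing $\delta$.

A limit functional $\Lambda$ along $(x_j)$ satisfies $\Lambda(f_r^{2\star})\ge\delta$ for all $r$. It also satisfies the assumption of Lemma \ref{key}. Under (H1) this is immediate. Under (H2), given $\eps>0$, we have $|F-f|\le\eps f$ far out in some cone $\{\theta\cdot y>a|y|\}$, and $|F-f|\le C\bar f$ everywhere. So Lemma \ref{cone} bounds the limit in question by $\eps\|f\|$. In both cases Lemma \ref{key} gives a contradiction.

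Next we prove $f\le Cm$, which under (H2) is part of Lemma \ref{L2}. Under (H1),
\[
f\le Cm+2F\le Cm+2q*f,\qquad q\le q^r+f_r*\Psi''(f).
\]
Write $2q^r$ as the sum of a bounded, compactly supported, non-negative function and a function $v_0\ge0$ with $\|v_0\|\le\eps$. With $v=v_0+2f_r*\Psi''(f)$ we get $f\le Cm+v*f$. For large $r$ and small $\eps$,
\[
\|v^{2\star}\|\le\eps^2+4\eps\|f\|\,\|\Psi''(f)\|+4\|f_r^{2\star}\|\,\|\Psi''(f)\|^2<1.
\]
Hence $\sum_k\|v^{k\star}\|<\infty$, and $\|v\|_1<1$ by \eqref{char}. Since $f$ is bounded, iteration yields $f\le C\sum_{k\ge0}v^{k\star}*m\le Cm$.

Consequently $f_r\le Cf_{r-2A}*\phi$. As $\phi*\phi\le Cm$, we get $f_r^{2\star}\le C\|f_{r-2A}^{2\star}\|\,m$. Finally, $m\le CF\le Cf$ outside a ball.
\end{proof}

We now use two classical theorems.
\begin{itemize}
\item \emph{Deny's theorem} \cite{De}. If $q$ is a density, every continuous $u\ge0$ with $u(y)=\int u(y+z)q(z)dz$ for all $y$ has the form $\int e^{\xi\cdot y}\pi(d\xi)$, with $\pi$ a positive measure on $\{\widehat q=1\}$.
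\item \emph{Poincar\'e's theorem} \cite[Section 8.2]{El}. If $a_k>0$, $0<z_1<z_2$ and $a_{k+2}-(z_1+z_2)a_{k+1}+z_1z_2a_k=o(a_k)$, then $a_{k+1}/a_k$ tends to $z_1$ or to $z_2$.
\end{itemize}

\begin{proposition}\label{P2}
Assume either \textup{(H1)} and $|x_j|\to\infty$, or \textup{(H2)} and $x_j\to\infty\theta$.
\begin{itemize}
\item[(a)] Along a subsequence, \eqref{mix} holds with a probability measure $\pi$ on $\{\widehat q=1\}$. Along the same subsequence, if $\Phi$ is the series of any light sequence, then
\[
\Phi(f)(x_j)/f(x_j)\to\int\widehat{\Phi'(f)}\,d\pi.
\]
\item[(b)] Under \textup{(H1)}, $D$ is $\{0\}$ or a compact strictly convex body, and $\{\widehat q=1\}=\partial D$.
\item[(c)] If $f$ has a profile $g$ and $x_j\to\infty\theta$, then $\gamma=-\lim_{t\to\infty}t^{-1}\log g(t)\ge0$ exists and $\pi=\delta_{\gamma\theta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The functions $\Phi(s_r)$ and $\Phi'(s_r)*s_r$ decay faster than any exponential, so they are $o(m)$. By \eqref{taylor} for $\Phi$ and Proposition \ref{P1},
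\begin{equation}\label{lin}
\lim_{r\to\infty}\limsup_{|x|\to\infty}\frac{|\Phi(f)(x)-\Phi'(s_r)*f(x)|}{f(x)}=0.
\end{equation}
For large $j$ we have $u_j(y):=f(x_j-y)/f(x_j)\le Ce^{b|y|}$. For fixed $r$, the functions $y\mapsto\int u_j(y+z)q^r(z)dz$ are therefore locally equicontinuous. Use \eqref{lin} with $\Phi=\Psi$, together with (H1) or (H2). On each compact set, these functions approximate $u_j$ for large $j$, with an error that tends to $0$ as $r\to\infty$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(u_j)$ converges locally uniformly to a continuous $u$ with $u(0)=1$. Monotone convergence in $r$ gives $u(y)=\int u(y+z)q(z)dz$, and Deny's theorem yields \eqref{mix}. By \eqref{lin}, $\Phi(f)(x_j)/f(x_j)\to\int u\,d\Phi'(f)$, which is the second claim.

(b) The convex set $D$ is bounded, since $f\ge C^{-1}e^{-b|x|}$ outside a ball. It is closed by \eqref{char} and Fatou's lemma. Let $\xi\in\partial D$ and $\eps>0$, and put
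\begin{equation}\label{weight}
w_N(x)=e^{\xi\cdot x}\min(e^{\eps|x|},N),\qquad N\ge1.
\end{equation}
The integrals $\int w_Nf$ are finite and tend to infinity with $N$. By \eqref{lin}, $|f-q^r*f|\le\eps_rf$ outside a ball depending on $r$, where $\eps_r\to0$. Integrate against $w_N$, divide by $\int w_Nf$, and let $N\to\infty$. Since $w_N(x+y)/w_N(x)$ lies between $e^{\xi\cdot y-\eps|y|}$ and $e^{\xi\cdot y+\eps|y|}$, we get
\[
\int e^{\xi\cdot y-\eps|y|}q^r(y)\,dy\le1+\eps_r,\qquad
\int e^{\xi\cdot y+\eps|y|}q^r(y)\,dy\ge1-\eps_r.
\]
Letting $\eps\to0$ and then $r\to\infty$ gives $\widehat q(\xi)=1$. The function $\widehat q$ is finite and strictly convex on $D$, and infinite elsewhere. So $\partial D$ contains no segment, and $\widehat q<1$ in the interior of $D$. This proves (b).

(c) By Proposition \ref{P1} and \eqref{harnack}, $f(x)\asymp f(x')$ for large $x,x'$ with $\big||x|-|x'|\big|\le2$. Moreover $|x_j-y|-|x_j|\to-\theta\cdot y$. Hence $u$ is bounded on $\theta^\perp$, and $\pi$ is carried by the line $\R\theta$.

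By strict convexity, this line contains at most two points of $\{\widehat q=1\}$. If there are two, $\gamma_1\theta$ and $\gamma_2\theta$, then (a) shows that $a_k=f(k\theta)$ satisfies the assumption of Poincar\'e's theorem with roots $e^{-\gamma_1},e^{-\gamma_2}$. In either case it follows that $f(k\theta-y)/f(k\theta)\to e^{\gamma\theta\cdot y}$ for a single $\gamma$. Then $t^{-1}\log g(t)\to-\gamma$, and $\gamma\ge0$ because $f$ is bounded. Comparing $x_j$ with $\lfloor|x_j|\rfloor\theta$ gives $u(y)\asymp e^{\gamma\theta\cdot y}$ on $\R^d$. This forces $\pi=\delta_{\gamma\theta}$.
\end{proof}

We now drop the assumption that $f$ is bounded. As in \cite{KP}, we use the decomposition
\begin{equation}\label{dec}
f^{2\star}(x)=2\int_{|y|\le r}f(x-y)f(y)\,dy+f_r^{2\star}(x),\qquad |x|>2r.
\end{equation}
Suppose that \eqref{K} holds and that $f(x-y)/f(x)\to e^{\gamma\theta\cdot y}$ locally uniformly along some sequence of points $x$ tending to infinity. Then \eqref{dec} shows that $f^{2\star}(x)/f(x)$ is eventually bounded and tends to $2\widehat f(\gamma\theta)<\infty$ along this sequence.

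\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Choose $R$ such that $f_R$ is bounded. Put $\rho_k=\binom nk(f-f_R)^{(n-k)\star}$ for $1\le k\le n$, and $\rho_k=0$ for $k>n$. This sequence is light, $\rho_1$ is absolutely continuous, and $\rho_n=\delta_0$. Moreover,
\[
\Psi(f_R)(x)=f^{n\star}(x)\quad\text{for }|x|>nR,\qquad \Psi'(f_R)=nf^{(n-1)\star}.
\]
So the hypothesis of Theorem \ref{T1} is (H1) for $f_R$, and condition (a) of Theorem \ref{T2} is (H2). Before normalisation, the set $\{\widehat q=1\}$ is $\{n\widehat f^{\,n-1}=c\}$.

Proposition \ref{P1} gives \eqref{K}. Proposition \ref{P2} gives the assertions about $D$ and about $f(x-y)/f(x)$. Applied with the series $\Phi$ corresponding to another power, it gives the limits of all the ratios $f^{k\star}/f$. The observation after \eqref{dec} yields membership in $\Sd$. It also yields the implication (b)$\Rightarrow$(a) in Theorem \ref{T2} for $n=2$, and hence for every $n$.
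\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may take $g(t)=f(t\theta)$. By the uniform convergence theorem \cite[Theorem 1.2.1]{BGT}, $g(t+s)/g(t)\to e^{-\gamma s}$ locally uniformly in $s$. So $t^{-1}\log g(t)\to-\gamma$, and for large $A$ the function $g$ is locally bounded away from zero on $[A,\infty)$. It is also bounded there, because $f$ is integrable. By \eqref{dec} and dominated convergence,
\begin{equation}\label{ray}
\frac{f^{2\star}(t\theta)}{f(t\theta)}=2\int_{|y|\le r}e^{\gamma\theta\cdot y}f(y)\,dy+\frac{f_r^{2\star}(t\theta)}{f(t\theta)}+o(1).
\end{equation}
As in \cite{KP}, comparison with radial functions gives
\begin{equation}\label{rot}
f_r^{2\star}(x)/f(x)\asymp f_r^{2\star}(|x|\theta)/f(|x|\theta),\qquad r,|x|\ge A.
\end{equation}

By \eqref{ray}, the lower limit is at least $2\widehat f(\gamma\theta)$. Suppose it is larger. Then \eqref{ray} and \eqref{rot} give a constant $M$ such that, for every $r\ge A$, we have $f_r\le Mf_r^{2\star}$ outside some ball $U_r$. Choose $r$ with $\widehat{f_r}(\gamma\theta)<1/(4M)$, and then $\eps>0$ with $\int_{U_r}e^{\gamma\theta\cdot x+\eps|x|}f_r<1/(4M)$. The weights \eqref{weight} with $\xi=\gamma\theta$ are submultiplicative, so $W(N)=\int w_Nf_r$ satisfies
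\[
W(N)<\frac1{4M}+MW(N)^2.
\]
Thus $W$ never equals $1/(2M)$. But $W$ is continuous, $W(1)<1/(2M)$, and $W(N)\to\infty$. This contradiction identifies the lower limit.

A finite limit therefore gives \eqref{c2}. By \eqref{ray} and \eqref{rot}, \eqref{c2} implies $\lim_r\limsup_{|x|\to\infty}f_r^{2\star}(x)/f(x)=0$. Since $f_r^{2\star}$ decreases to $0$ uniformly, \eqref{K} follows. Finally, \eqref{K} and \eqref{ray} imply that the limit exists and is finite.
\end{proof}

\section{Applications}

\subsection{Compound Poisson and infinitely divisible densities}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $R\ge1$ with $f_R$ bounded. Separating the jumps larger than $R$, write
\[
P_\lambda=\sigma+\Phi(f_R),\qquad \Phi(\mu)=\sum_{k\ge1}\frac{\lambda^k}{k!}\,\sigma*\mu^{k\star}.
\]
Here $\sigma$ is $e^{-\lambda\|f_R\|_1}$ times an infinitely divisible law with bounded jumps. It has all exponential moments \cite[Theorem 25.3]{S}. So $\Phi$ comes from a light sequence, and $\Phi'(f_R)=\lambda P_\lambda$.

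Apart from an atom at $0$ in case (I), $\sigma$ has a density $\sigma(x)$ which decays faster than any exponential. In case (I), this holds because $(f-f_R)^{k\star}(x)$ vanishes for $|x|>kR$ and is at most $Ck^{d+1}\|f\|_1^{k-1}$ for $|x|\ge1$; one of the $k$ summands must have length at least $1/k$. In case (II), $|\mathcal F\sigma|\le C|\mathcal FP_\lambda|$. So the density is bounded and Lipschitz, whence $\sigma(x)^{d+1}\le C\sigma(B(x,1))$.

Let $\Psi$ be obtained from $\Phi$ by removing the possible atom at $0$ from the first coefficient. This changes $\Phi(f_R)/f$ by a constant outside a ball. Suppose $p_\lambda/f$ has a finite limit as in (a) or (b). Then Lemma \ref{L1} or Lemma \ref{L2} applies to $f_R$ and $\Psi$, and gives $f\ge C^{-1}e^{-b|x|}$ outside a ball. Hence $\sigma(x)=o(f(x))$, and (H1) or (H2) holds, respectively. Propositions \ref{P1} and \ref{P2}, with \eqref{dec}, give (a) and the necessity in (b).

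Conversely, suppose that $f_1$ satisfies the conditions of Theorem \ref{T2}. Then (H2) holds for $f_R$ with the sequence used in the proof of that theorem, and again $\sigma(x)=o(f(x))$. Proposition \ref{P2}(a),(c), applied to $\Phi$, gives the stated limit.
\end{proof}

\subsection{Examples}
In both examples $d=2$, $e_1=(1,0)$ and $\br x=1+|x|$.

\begin{example}[A continuous limit without \eqref{K}]\label{E1}
Let
\[
f(x)=\frac1{\br x}\left(\frac1{x_1^2+\br x}+\frac1{x_2^2+\br x}\right).
\]
Since $|\nabla\log f|\le C\br x^{-1/2}$, condition \eqref{c1} holds with $\gamma=0$, uniformly in $\theta$. Using $y_2^2+\br y\ge C^{-1}\br{y_2}^{3/2}\br y^{1/4}$, we get
\begin{equation}\label{marg}
\int f(y_1,y_2)\,dy_1\le C\br{y_2}^{-3/2},
\end{equation}
and likewise with the coordinates exchanged. In particular, $f$ is a density. We claim that
\begin{equation}\label{exlim}
\frac{f^{2\star}(x)}{f(x)}=2\|f\|_1+2\pi^2\frac{\sqrt{|x_1x_2|}}{|x|}+o(1),\qquad |x|\to\infty.
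\end{equation}
By symmetry and compactness, it suffices to take $x=(t,s)$ with $0\le s\le t$, $t\to\infty$ and $s/t\to\tau$. Then $f(x)\asymp1/(t(s^2+t))$.

Let $\tau=0$. We have $f^{2\star}(x)=2\int_{|y|<|x-y|}f(y)f(x-y)dy$, and on this domain
\[
f(x-y)\le\frac C{t((s-y_2)^2+t)}+\frac C{t((t-y_1)^2+t)}.
\]
The first term is at most $Cf(x)$ unless $s^2\ge t$ and $|y_2-s|<s/2$. The second is at most $Cf(x)$ unless $|y_1-t|<t/2$. By \eqref{marg}, these exceptions contribute at most $C(ts)^{-3/2}\I_{\{s^2\ge t\}}+Ct^{-3}=o(f(x))$. Dominated convergence gives \eqref{exlim}.

Let $\tau>0$, so that $f(x)\sim|x|/(ts)^2$. Fix $0<\eps<\tau/4$. The discs $|y|\le\eps t$ and $|x-y|\le\eps t$ contribute $(2\|f\|_1+o(1))f(x)$ to the convolution. Outside them, the set where $y$ or $x-y$ is at distance at least $\eps t/2$ from both axes contributes $O(t^{-7/2})=o(f(x))$. There remain two squares of side $\eps t$, centred at $(t,0)$ and $(0,s)$. Each contributes
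\[
(1+O(\eps))\iint_{|a|,|b|<\eps t/2}\frac{da\,db}{t(b^2+t)\,s(a^2+s)}
=(1+O(\eps)+o(1))\frac{\pi^2}{(ts)^{3/2}}.
\]
Letting $\eps\to0$ proves \eqref{exlim}.

By \eqref{dec} and \eqref{exlim}, condition \eqref{K} fails. So the constant limit in Theorem \ref{T1} cannot be replaced by a continuous function of the direction. Since $f\in\mathscr S_2(e_1,0)$ and the ratio converges as $x\to\infty e_1$, the profile cannot be omitted from Theorems \ref{T2} and \ref{T3} either.
\end{example}

\begin{example}[A constant limit without \eqref{c1}]\label{E2}
We perturb $\bar f(x)=\br x^{-5}e^{-|x|}$ on a sparse sequence of discs. The perturbations slowly reverse the direction of decay, and leave the Laplace transform unchanged on the unit circle. All indices $j$ below are large.

Let $\omega$ be smooth, equal to $\pi$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $z_j=e^{3j}e_1$. Let $T_j$ rotate each circle $|x-z_j|=\varrho$ about $z_j$ through the angle $\omega(j^{-1}\log\varrho)$. For a suitable $C_0>0$, the derivative of $T_j$ is everywhere within $C_0/j$ of a rotation. Its second derivative is $O(e^{-j})$. Define
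\[
\varphi_j(x)=|T_jx|-\frac{C_0}j\min(|T_jx|,2|z_j|),\qquad v_j(x)=\frac{e^{-\varphi_j(x)}}{j\br x}.
\]
The function $\varphi_j$ is non-negative and $1$-Lipschitz. The formulas and the derivative bounds give the following properties.
\begin{itemize}
\item[(i)] $v_j\le1/j$ and $v_j(x-y)\le\br ye^{|y|}v_j(x)$. For fixed $j$, $e^{x_1}v_j(x)\to0$ as $|x|\to\infty$.
\item[(ii)] If $j\to\infty$ and $|x|\to\infty$, then along a subsequence $v_j(x-y)/v_j(x)\to e^{\xi\cdot y}$ for some unit vector $\xi$.
\item[(iii)] $e^{|z_j|}v_j(z_j)\to\infty$ and $v_j(z_j-y)/v_j(z_j)\to e^{-y_1}$.
\end{itemize}

Let $w_j$ be the restriction of $v_j$ to a disc so large that $v_j-w_j\le e^{-x_1}/(2j)$. Let $\kappa_R$ be the uniform probability measure on the circle $|x|=R$. On the unit circle, $\widehat{\kappa_R}$ equals a constant $I_0(R)\asymp e^R/\sqrt R$. The function $w_j*\kappa_R$ is at most $C_j/R$ and vanishes for $|x|>R+C_j$. So for large $R=R(j)$, the compactly supported function $b_j=w_j-w_j*\kappa_R/I_0(R)$ satisfies
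\[
|b_j-v_j|\le e^{-x_1}/j,\qquad \widehat{b_j}(\xi)=0\quad\text{for }|\xi|=1.
\]

Choose $N_j\ge2|z_j|$ such that $b_j=0$ outside $B(0,N_j)$. Then choose $a_j=t_je_1$, with $t_j$ growing so fast that:
\begin{itemize}
\item the discs $B(a_j,2N_j)$ are disjoint;
\item $t_j\ge4N_j+\sup_xe^{x_1}v_j(x)$;
\item $\bar f(a_j+x)=(1+O(1/j))e^{-x_1}\bar f(a_j)$ for $|x|<2N_j$.
\end{itemize}
Put $f=\bar f+\sum_j\bar f(a_j)\,b_j(\cdot-a_j)$. Then $f=\bar f$ outside the discs $B(a_j,N_j)$, and
\begin{equation}\label{local}
f(a_j+x)=(1+O(1/j))\,\bar f(a_j)\big(e^{-x_1}+v_j(x)\big),\qquad|x|<2N_j.
\end{equation}
Thus $C^{-1}\bar f\le f\le C\br x\bar f$, so $f$ is a bounded positive density. On the unit circle, $\widehat f$ equals the constant $h=\int e^{y_1}\bar f(y)dy$.

For $|y|\le|x-y|$ we have $f(x-y)\le C\br ye^{|y|}f(x)$. This is clear if $x-y$ lies in none of the discs $B(a_j,N_j)$. If $x-y$ and $x$ lie in the same disc, it follows from (i) and \eqref{local}. Otherwise, apply that bound from $x-y$ to the point $x'$ where the segment towards $x$ leaves the disc, and use $\bar f(x')\le Ce^{|x-x'|}\bar f(x)$. Consequently,
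\[
f(x-y)f(y)/f(x)\le C\br y^{-3},\qquad |y|\le|x-y|.
\]

By (i), (ii) and \eqref{local}, every sequence tending to infinity has a subsequence along which $f(x-y)/f(x)$ tends to a convex combination of functions $e^{\xi\cdot y}$ with $|\xi|=1$. Dominated convergence gives $f^{2\star}(x)/f(x)\to2h$ as $|x|\to\infty$, so Theorem \ref{T1} applies. However, $f(x-y)/f(x)$ tends to $e^{y_1}$ along $x=a_j$ and, by (iii), to $e^{-y_1}$ along $x=a_j+z_j$. Both sequences lie on the ray through $e_1$, so \eqref{c1} fails in this direction for every $\gamma$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BK} M. Baraniewicz, K. Kaleta, \emph{Exponential densities and compound Poisson measures}, arXiv:2206.02258.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{CNW} J. Chover, P. Ney, S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.
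\bibitem{De} J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu\star\sigma$}, S\'eminaire de th\'eorie du potentiel 4 (1959--1960), exp. 5, 1--11.
\bibitem{El} S. Elaydi, \emph{An Introduction to Difference Equations}, 3rd ed., Springer, 2005.
\bibitem{E} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.
\bibitem{FT} D. Finkelshtein, P. Tkachov, \emph{Kesten's bound for sub-exponential densities on the real line and its multi-dimensional analogues}, arXiv:1704.05829.
\bibitem{FK} S. Foss, D. Korshunov, \emph{Lower limits and equivalences for convolution tails}, Ann. Probab. 35 (2007), 366--383.
\bibitem{KP} K. Kaleta, D. Ponikowski, \emph{On directional convolution equivalent densities}, Electron. J. Probab. 27 (2022), no. 65, 1--19.
\bibitem{KS} K. Kaleta, P. Sztonyk, \emph{Spatial asymptotics at infinity for heat kernels of integro-differential operators}, Trans. Amer. Math. Soc. 371 (2019), 6627--6663.
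\bibitem{M} M. Matsui, \emph{Subexponentiality of densities of infinitely divisible distributions}, arXiv:2205.02074.
\bibitem{R} W. Rudin, \emph{Limits of ratios of tails of measures}, Ann. Probab. 1 (1973), 982--994.
\bibitem{S} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{W} T. Watanabe, \emph{Subexponential densities of infinitely divisible distributions on the half line}, arXiv:1912.08366.
\end{thebibliography}
\end{document}
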